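\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,width=15.1cm,height=22.7cm]{geometry}
\def\poly{\operatorname{poly}}
\def\Fcal{\mathcal{F}}
\def\Tcal{\mathcal{T}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Subtraction-free depth]{Subtraction-free depth,\\[.05in]
certified inequalities, and spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fomin, Grigoriev, and Koshevoy computed the generating functions of spanning
trees using only addition, multiplication, and division. Their circuits have
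depth at least linear in the number~$n$ of vertices.

For undirected graphs, we construct subtraction-free circuits of polynomial size
and depth $O(\log^2 n)$, matching the depth of the classical parallel algorithms
that use subtraction. For directed graphs, we achieve depth $O(\log^3 n)$, while
depth $\Omega(\log^2 n)$ is necessary.

Consequently these generating functions have subtraction-free formulas of
quasi-polynomial size, although division-free circuits without subtraction
require exponential size.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper asks how much parallelism survives when subtraction is forbidden.
The generating function of spanning trees is a good place to look. It is a
determinant, so unrestricted circuits compute it in depth $O(\log^2 n)$. With
addition and multiplication alone, it needs exponentially many gates. In between
lies the theorem of S.~Fomin, D.~Grigoriev, and G.~Koshevoy~\cite{FGK}: addition,
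multiplication, and division suffice to compute it with $O(n^3)$ gates.

Their algorithm removes one vertex at a time, and each removal needs the weights
produced by the previous one. The parallel algorithms for determinants avoid
this dependence by massive cancellation. One might therefore suspect that a
subtraction-free computation has to be sequential. We show that it does not:
polylogarithmic depth suffices, for both undirected and directed graphs.

Our main device is to treat an inequality $f\le g$ as something to be computed,
namely as a subtraction-free circuit for $g-f$. Such circuits can be combined much
as inequalities are combined in a proof. In particular, they allow us to evaluate
a well-conditioned determinant. For undirected graphs, we make the Laplacian well
conditioned by a triangular change of basis. This basis is read off from the
graph whose weights are large powers of the original ones. For directed graphs,
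we remove half of the vertices at once. We try many halves, and combine the
outcomes so that the bad choices do no harm.

Section~\ref{sec:model} describes the model and earlier work, and
Section~\ref{sec:main} states the results.
Sections~\ref{sec:cert}--\ref{sec:det} develop the general tools.
Undirected graphs are treated in Section~\ref{sec:undir} and directed ones in
Section~\ref{sec:dir}. The lower bound is in Section~\ref{sec:lower}.

\section{Computational complexity}
\label{sec:model}

A \emph{subtraction-free circuit} has gates $+$, $\times$, $/$, each with two
arguments. As in~\cite{FGK}, its inputs are variables and arbitrary positive
integers, so positive rational constants are available too. The circuit must
compute the required rational function exactly. Its \emph{size} is the number of
gates, and its \emph{depth} is the largest number of gates on a directed path.
It is a \emph{formula} if no gate is used twice. A circuit of depth~$d$ unfolds
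into a formula of size less than~$2^d$.

For a connected graph $G$ with edge weights~$x_e$, let
$f_G=\sum_T\prod_{e\in T}x_e$, the sum over its spanning trees. For a digraph with
a root reachable from every vertex, let $\varphi_G$ be the analogous sum over
spanning trees oriented towards the root. By the Matrix-Tree Theorems of
Kirchhoff and Tutte, each is the determinant of the Laplacian with the row and
column of the root removed. Here is what is known for three sets of operations.

\begin{example}
With all four operations, $f_G$ and $\varphi_G$ have circuits of polynomial size
and depth $O(\log^2 n)$, by the algorithms of L.~Csanky~\cite{Csanky} and
S.~Berkowitz~\cite{Berkowitz}.
\end{example}

\begin{example}
\label{ex:semiring}
With $+$ and $\times$ only, M.~Jerrum and M.~Snir~\cite{JS} proved the size lower
bound $n^{-1}(4/3)^{n-1}$ for the complete digraph. S.~Jukna and
H.~Seiwert~\cite{JuSe} proved the bound $2^{\Omega(\sqrt n)}$ for the complete
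graph. See~\cite{CDGM} for a stronger bound on expanders.
\end{example}

\begin{example}
With $+$, $\times$, $/$, the star-mesh algorithm of~\cite{FGK} has size $O(n^3)$
and $n-1$ consecutive stages. It is closely related to the elimination method
of~\cite{GTH}, and was extended to regular matroids by C.~Hertrich, S.~Kober, and
G.~Loho~\cite{HKL}. The general depth reduction of~\cite{VSBR} is of no help here:
it applies to division-free circuits, and the elimination of divisions
introduces subtractions. Lower bounds for subtraction-free formulas were
developed by P.~Hrube\v s and A.~Yehudayoff~\cite{HY}.
\end{example}

We are not aware of any earlier subtraction-free circuit of depth $o(n)$, of
whatever size, for the spanning trees of the complete graph or digraph.

The following standard observation reduces our task to complete graphs.

\begin{lemma}
\label{lem:zero}
Suppose that a subtraction-free circuit computes a polynomial, and that this
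polynomial stays nonzero when some variables are set to~$0$. Then the
specialization has a subtraction-free circuit of no greater size and depth.
\end{lemma}

\begin{proof}
Replace those variables by~$\tau$, and expand each gate as a Laurent series
in~$\tau$. Leading coefficients multiply and divide. At an addition gate they
cannot cancel, so the leading coefficient of the result is the sum of the two
leading coefficients, or one of them. The leading coefficients thus form the
required circuit.
\end{proof}

\section{Main results}
\label{sec:main}

\subsection*{Spanning trees}

\begin{theorem}
\label{th:undir}
For a connected graph $G$ on $n$ vertices, $f_G$ can be computed by a
subtraction-free circuit of size $\poly(n)$ and depth $O(\log^2 n)$.
\end{theorem}

A generic symmetric matrix is a reduced Laplacian after a linear change of
variables. Hence any improvement of this depth would also improve on the
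Csanky--Berkowitz bound for unrestricted circuits computing symmetric
determinants.

\subsection*{Directed spanning trees}

\begin{theorem}
\label{th:dir}
For a digraph $G$ on $n$ vertices, $\varphi_G$ can be computed by a
subtraction-free circuit of depth $O(\log^3 n)$.
\end{theorem}

\begin{corollary}
The polynomials $f_G$ and $\varphi_G$ have subtraction-free formulas of size
$n^{O(\log n)}$ and $n^{O(\log^2 n)}$, respectively.
\end{corollary}

Compare this with Example~\ref{ex:semiring}. The power of division discovered
in~\cite{FGK} is already present in formulas, which cannot reuse any intermediate
result.

Theorem~\ref{th:dir} is optimal to within a factor of $\log n$. This is a short
consequence of a theorem of P.~Carstensen and the method of~\cite{HY}.

\begin{proposition}
\label{prop:lower}
For the complete digraph on $n$ vertices, every subtraction-free circuit
computing $\varphi_G$ has depth $\Omega(\log^2 n)$.
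\end{proposition}

\begin{remark}
We improve the depth in the theorem of~\cite{FGK}, not the size. The circuits of
Theorem~\ref{th:undir} have polynomial size of degree well above~$3$, and those of
Theorem~\ref{th:dir} have quasi-polynomial size. In the directed case we fall
short of the following natural statement.
\end{remark}

\begin{problem}
Does $\varphi_G$ have subtraction-free circuits of polynomial size and depth
$O(\log^2 n)$?
\end{problem}

\section{Certified inequalities}
\label{sec:cert}

We build circuits incrementally. Call a rational function \emph{known} if it is
zero, a positive rational constant, or the value of a gate built so far. We write
\[
f\preceq g\qquad\text{if $g-f$ is known,}
\]
and say that the inequality is \emph{certified}. The functions $f$ and $g$ need
not be known themselves. For matrices the notation applies entrywise.

A \emph{step} adds $\poly(n)$ gates and increases the depth by $O(\log n)$.
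Polynomially many independent steps count as one. For instance, one step computes
a sum or product of $\poly(n)$ known functions, or the product of two known
matrices. The first $\poly(n)$ powers of a known matrix take $O(\log n)$ steps.

Our basic identity is
\begin{equation}
\label{eq:basic}
a-b=\frac{a^q}{g}-\frac{b^q}{g},\qquad g=\sum_{l=0}^{q-1}a^lb^{q-1-l},
\end{equation}
an elementary relative of P\'olya's multipliers~\cite{Polya}.

\begin{lemma}
\label{lem:rules}
Let $a,b$ be known and $1\le q\le\poly(n)$. Each of the following takes $O(1)$
steps.
\begin{itemize}
\item[(a)] Polynomially many certified inequalities can be added or chained, and
can be multiplied or divided by nonzero known functions. Those between known
functions can be multiplied together, or inverted if both sides are nonzero.
\item[(b)] If $a^q\preceq b^q$, then $a\preceq b$.
\item[(c)] $a\preceq 1+a^q$ and $a^{q-1}\preceq 1+a^q$.
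\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear; for products, expand the difference as a telescoping sum.
Part (b) follows from~\eqref{eq:basic}. With $b=1$, the same identity gives
$1+a^q-a=(a^q(g-1)+1)/g$, and $g-1$ is known. Applying this to $1/a$ and
multiplying by $a^q$ gives the last inequality.
\end{proof}

Next we keep track of functions of either sign. Carrying positive and negative
parts separately, and absorbing the latter into a larger positive term, is an
idea used by Hrube\v s~\cite{Hrubes}. We also need square roots, but only for
bookkeeping: they are never computed.

\begin{definition}
A \emph{signed quantity} is an expression $f=\sqrt w\,(a-b)$ with $w,a,b$ known
and $w\ne0$. We call $w$ its \emph{radicand}. The square of a nonzero known
function can be moved into or out of~$w$, so radicands matter only up to such
squares. For a positive rational~$B$, we say that $f$ is \emph{$B$-bounded} if
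\[
w(a+b)^2\preceq B^2 .
\]
\end{definition}

\begin{lemma}
\label{lem:signed}
Let $f$ be $B$-bounded and $q\le\poly(n)$. Each of the following takes $O(1)$
steps.
\begin{itemize}
\item[(a)] The product of $f$ and a $B'$-bounded quantity is $BB'$-bounded. A sum
of polynomially many $B_i$-bounded quantities with the same radicand is
$(\sum B_i)$-bounded.
\item[(b)] If $f$ has radicand $1$, then $-B\preceq f\preceq B$.
\item[(c)] $-B^2/q\preceq f^2\preceq B^2$.
\item[(d)] If $f^2\preceq c$ for a constant $c$, and $B_1^2\ge c+2B^2/q$, then $f$
can be rewritten as a $B_1$-bounded quantity.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The product is $\sqrt{ww'}\,((aa'+bb')-(ab'+a'b))$, and the certificates
multiply. For sums, put $s_i=a_i+b_i$. From $(ws_is_j)^2\preceq B_i^2B_j^2$ and
Lemma~\ref{lem:rules}(b) we get $ws_is_j\preceq B_iB_j$. Add these over $i,j$.

(b) By Lemma~\ref{lem:rules}(b), $a+b\preceq B$.

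(c), (d) First, $f^2\preceq f^2+4wab=w(a+b)^2\preceq B^2$. Next, assume that $a,b$
are not both zero, and put $a'=a^q/g$, $b'=b^q/g$ as in~\eqref{eq:basic}. Then
$f=\sqrt w\,(a'-b')$. The expansion of $g^2$ contains $(ab)^{q-1}$ exactly $q$
times, so $q(ab)^{q-1}\preceq g^2$. Hence
\[
wa'b'\preceq wab/q\preceq B^2/(2q).
\]
Now (c) follows from $f^2=w(a'^2+b'^2)-2wa'b'$, and (d) follows from
$w(a'+b')^2=f^2+4wa'b'$.
\end{proof}

In a matrix of signed quantities, each row and column index $i$ will carry a
nonzero known weight~$w_i$, and the $(i,j)$ entry will have radicand $w_iw_j$.
Equal indices carry equal weights, so products of such matrices are defined.
Vectors are one-column matrices. A matrix is $B$-bounded if its entries are.

\section{Well-conditioned determinants}
\label{sec:det}

All matrices in this section have $\poly(n)$ rows and columns. For an $m\times m$
matrix~$Z$, define $e_s(Z)$ by $\det(I+zZ)=\sum_se_s(Z)z^s$.

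\begin{lemma}
\label{lem:charpoly}
If $Z$ is $B$-bounded, then in $O(\log n)$ steps each $e_s(Z)$ can be written as
an $(mB)^s$-bounded quantity with radicand~$1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:signed}(a), $\operatorname{tr}Z^t$ is $(mB)^t$-bounded. As in
Csanky's algorithm, expand
\[
\det(I+zZ)=\exp\sum_{t\ge1}(-1)^{t-1}\operatorname{tr}(Z^t)\,z^t/t
\]
modulo $z^{m+1}$, computing powers of the inner series by doubling. The bounds
add and multiply. So they are at most the coefficients of
$\exp\sum_t(mBz)^t/t=(1-mBz)^{-1}$.
\end{proof}

\begin{corollary}
\label{cor:near}
If $Z$ is $\frac1{4m}$-bounded, then $\det(I-Z)$ is known after $O(\log n)$ steps.
If in addition the entries of $Z$ are known, then so are those of $(I-Z)^{-1}$.
\end{corollary}

\begin{proof}
Since $\sum_{s\ge1}4^{-s}<1$, Lemmas~\ref{lem:charpoly} and~\ref{lem:signed}(b)
show that all the partial sums $c_l=\sum_{s=0}^l(-1)^se_s(Z)$ are known. We have
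$\det(I-Z)=c_m$, and the Cayley--Hamilton theorem gives
$c_m(I-Z)^{-1}=\sum_{l=0}^{m-1}c_{m-1-l}Z^l$.
\end{proof}

\begin{proposition}
\label{prop:gram}
Let $D$ and $C$ be $K$-bounded matrices of sizes $\ell\times m$ and
$m\times\ell$, where $2\le K\le\poly(n)$. If $CD=I$, then $\det(D^TD)$ is known
after $O(\log n)$ steps.
\end{proposition}

\begin{proof}
Put $\Theta=\ell mK^2$, $\delta=\Theta^{-2}$, and $A=I-\Theta^{-1}D^TD$. Let
$\xi=1/\poly(n)$ be a constant to be chosen below. We first certify that $A$ is a
contraction, then bound its powers, and finally compute the determinant.

Let $W$ be $D^T$ or $C$, and let $z$ be a $\poly(n)$-bounded vector. We claim that
in $O(1)$ steps
\begin{equation}
\label{eq:norm}
\|Wz\|^2\preceq\Theta\|z\|^2+\xi .
\end{equation}
Indeed, fix a row $i$, and put $y_e=W_{ie}z_e$. Then
\[
\ell K^2\|z\|^2-\Bigl(\sum_ey_e\Bigr)^2
=\sum_{e<e'}(y_e-y_{e'})^2+\ell\sum_e(K^2-W_{ie}^2)\,z_e^2 .
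\]
By Lemma~\ref{lem:signed}(c), $0\preceq K^2-W_{ie}^2\preceq2K^2$. By the same
lemma, the squares $(y_e-y_{e'})^2$ and $z_e^2$ are $\succeq-\xi'$ for any
prescribed $\xi'=1/\poly(n)$. Adding over $i$, with $\xi'$ small enough,
gives~\eqref{eq:norm}.

For a $\poly(n)$-bounded vector $v$, apply \eqref{eq:norm} to $z=Dv$, once with
each choice of~$W$. Since $Cz=v$, we get
\begin{equation}
\label{eq:contract}
\|Av\|^2=\|v\|^2-\frac{2\|z\|^2}\Theta+\frac{\|D^Tz\|^2}{\Theta^2}
\preceq\|v\|^2-\frac{\|z\|^2}\Theta+\xi
\preceq(1-\delta)\|v\|^2+2\xi .
\end{equation}

Choose an integer $d\le\poly(n)$ such that $\zeta=1/(24md)$ satisfies
$(1-\delta)^d\le\zeta^2/2$. Set $\xi=\delta\zeta^2/8$ and $k=8md$. We claim that
in $O(\log n)$ steps
\begin{equation}
\label{eq:powers}
\text{$A^s$ is $2$-bounded for $s\le d$, and $\zeta$-bounded for $d<s\le kd+1$.}
\end{equation}
The matrices $I$ and $A$ are $2$-bounded. Suppose that $A^s$ is $2$-bounded for
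all $s\le t$. Multiplying, we make $A^s$ $4m$-bounded for all $s\le2t$. Apply
\eqref{eq:contract} to all the columns of these powers simultaneously, and chain
the results. Each column of $A^s$ then has squared norm
$\preceq(1-\delta)^s+2\xi/\delta$. By Lemma~\ref{lem:signed}(c), each entry has
square $\preceq(1-\delta)^s+2\xi/\delta+\xi$. By Lemma~\ref{lem:signed}(d), we can
rewrite $A^s$ as $B_1$-bounded whenever $B_1^2\ge(1-\delta)^s+4\xi/\delta$. This
allows $B_1=2$ for all~$s$, and $B_1=\zeta$ for $s>d$. Each doubling of $t$ takes
$O(1)$ steps, so \eqref{eq:powers} follows.

Let $S(z)$ be the Taylor polynomial of degree $d$ of $(1-z)^{-1/k}$. Its
nonconstant coefficients lie in $(0,1/k]$, and
\[
S(1)^k=\prod_{l=1}^d\Bigl(1+\frac1{kl}\Bigr)^k\le e^{1+1/2+\dots+1/d}\le3d .
\]
Write $(1-z)S(z)^k=1-E(z)$. All terms of $E$ have degrees between $d+1$ and
$kd+1$, and the absolute values of its coefficients add up to at most~$6d$.
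By~\eqref{eq:powers}, both $I-S(A)$ and $E(A)$ are $\frac1{4m}$-bounded. So
Corollary~\ref{cor:near} computes the numerator and the denominator of
\[
\det(D^TD)=\Theta^m\,\frac{\det(I-E(A))}{(\det S(A))^k}.\qedhere
\]
\end{proof}

\section{Generating functions for spanning trees}
\label{sec:undir}

In this section we prove Theorem~\ref{th:undir}. By Lemma~\ref{lem:zero}, we may
assume that $G$ is the complete graph on $\{1,\dots,n\}$, with root~$n$. We shall
construct matrices $D$ and $C$ to which Proposition~\ref{prop:gram} applies.

The construction uses the weights $y_e=x_e^p$, where $p\le\poly(n)$ is chosen
later. In terms of these weights we can afford to lose exponentially large
factors, provided they do not depend on~$p$. Taking a $p$th root will reduce the
loss to a factor of~$2$.

\subsection*{Distances and flows}

Let $T=\lceil\log_2n\rceil$ and $\nu=2^T$, so that $n\le\nu<2n$. Define symmetric
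matrices $Q^{(0)},\dots,Q^{(T)}$ with zero diagonal by
\[
Q^{(0)}_{ij}=\frac1{y_{ij}},\qquad
\frac1{Q^{(t+1)}_{ij}}=\sum_{k=1}^n\frac1{Q^{(t)}_{ik}+Q^{(t)}_{kj}}
\qquad(i\ne j).
\]
For $i\ne j$, the numbers
$\gamma^{(t)}_{ij}(k)=Q^{(t+1)}_{ij}/(Q^{(t)}_{ik}+Q^{(t)}_{kj})$ are known and
add up to~$1$. In particular,
\begin{equation}
\label{eq:Qstep}
Q^{(t+1)}_{ij}\preceq Q^{(t)}_{ik}+Q^{(t)}_{kj}.
\end{equation}
Write $Q=Q^{(T)}$. Taking $k=i$ repeatedly gives $Q_{ij}\preceq1/y_{ij}$.

We also define flows $f^{(t)}_{ij}$, which are functions on oriented edges. Put
$f^{(t)}_{ii}=0$. For $i\neq j$, let $f^{(0)}_{ij}$ be the indicator of the
oriented edge $(i,j)$, and let
\[
f^{(t+1)}_{ij}=\sum_k\gamma^{(t)}_{ij}(k)\,\bigl(f^{(t)}_{ik}+f^{(t)}_{kj}\bigr).
\]
For any such function $f$ and an edge $e=\{u,v\}$, write
$\bar f(e)=f(u,v)+f(v,u)$. Induction on $t$ shows that $f^{(t)}_{ij}$ is a unit
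flow from $i$ to~$j$, and that
\begin{equation}
\label{eq:flow}
\bar f^{(t)}_{ij}(e)\preceq2^t,\qquad
\sum_e\bar f^{(t)}_{ij}(e)/y_e=n^t\,Q^{(t)}_{ij}.
\end{equation}
All of this takes $O(\log n)$ steps.

\begin{lemma}
\label{lem:triangle}
Let $\Lambda=4n^{T+(n+2)\nu}$. In $O(\log n)$ steps we can certify
$Q_{ij}\preceq\Lambda(Q_{ik}+Q_{kj})$ for all $i,j,k$.
\end{lemma}

\begin{proof}
Assume $i\ne j$, and put $\rho=2n^T(Q_{ik}+Q_{kj})$. Define matrices $W_t$ by
$(W_t)_{uv}=\rho/(\rho+Q^{(t)}_{uv})$, and let $W=W_0$. By~\eqref{eq:Qstep},
$(W_t)_{uw}(W_t)_{wv}\preceq(W_{t+1})_{uv}$. Hence $W_t^2\preceq nW_{t+1}$, and
\begin{equation}
\label{eq:Wupper}
(W^\nu)_{ij}\preceq n^{\nu}(W_T)_{ij}\preceq n^\nu\rho/Q_{ij}.
\end{equation}

For a lower bound we use the following rule. If $\alpha,\alpha',s,s'$ are known,
$1\preceq\alpha+s$, and $1\preceq\alpha'+s'$, then
\begin{equation}
\label{eq:union}
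1\preceq\frac{\alpha\alpha'}{(\alpha+s)(\alpha'+s')}+\frac s{\alpha+s}
+\frac{s'}{\alpha'+s'}\preceq\alpha\alpha'+s+s'.
\end{equation}
Here the first difference equals $ss'/((\alpha+s)(\alpha'+s'))$. We now claim that
\[
1\preceq(W^{2^t})_{uv}+n^tQ^{(t)}_{uv}/\rho .
\]
This is clear for $t=0$, and for $u=v$ because $W_{uu}=1$. For the induction step,
apply \eqref{eq:union} to the pairs $(u,w)$ and $(w,v)$. Then average over $w$
with the weights $\gamma^{(t)}_{uv}(w)\preceq1$. Having reached $t=T$, apply
\eqref{eq:union} once more, to the pairs $(i,k)$ and $(k,j)$. The result is
\begin{equation}
\label{eq:Wlower}
\tfrac12\preceq(W^{2\nu})_{ij}.
\end{equation}

It remains to compare $W^{2\nu}$ with $W^\nu$. The matrix $W$ is $1$-bounded and
$I\preceq W$, so its powers increase with respect to~$\preceq$. The
Cayley--Hamilton theorem and Lemma~\ref{lem:charpoly} give
\[
W^n=\sum_{s=1}^n(-1)^{s-1}e_s(W)\,W^{n-s}
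\preceq\sum_{s=1}^nn^sW^{n-s}\preceq n^{n+1}W^{n-1}.
\]
Multiplying by powers of $W$ and chaining, we get
$W^{2\nu}\preceq n^{(n+1)\nu}W^\nu$. Together with \eqref{eq:Wupper}
and~\eqref{eq:Wlower}, this proves the lemma.
\end{proof}

\subsection*{A triangular basis}

For $i<n$ and $j>i$, put
\[
P_i=\sum_{k>i}\frac1{Q_{ik}},\qquad \pi_{ij}=\frac1{P_iQ_{ij}}.
\]
These are the transition probabilities of a random walk that only moves upwards
and stops at~$n$. For $a<n$, let $h_a(i)$ be the probability that this walk,
started at~$i$, visits~$a$. Then $h_a(a)=1$, $h_a(i)=0$ for $i>a$, and
\begin{equation}
\label{eq:harmonic}
h_a(i)-\sum_{j>i}\pi_{ij}h_a(j)=\delta_{ia}\qquad(i<n).
\end{equation}
We need the differences $h_a(i)-h_a(j)$ with little cancellation. They are
supplied by a coupling of two walks.

\begin{lemma}
\label{lem:coupling}
In $O(\log n)$ steps, for all $a<n$ and all edges $e=\{i,j\}$, we can write
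$h_a(i)-h_a(j)$ as a difference of two known functions whose sum $N_a(e)$
satisfies
\[
N_a(e)\preceq1,\qquad N_a(e)\preceq(n\Lambda)^nP_a/y_e .
\]
\end{lemma}

\begin{proof}
Consider a Markov chain on ordered pairs $(i,j)$. If $i\ne j$ and
$\min(i,j)<a$, the smaller entry makes one move according to~$\pi$. All other
states are terminal. Let $\Tcal$ be the transition matrix, with zero rows at the
terminal states. Each move increases $\min(i,j)$, so $\Tcal^n=0$.

Let $\chi^+$ and $\chi^-$ be the indicators of the states $(a,k)$ and $(k,a)$ with
$k>a$, respectively. The vectors $N^\pm=\sum_{l<n}\Tcal^l\chi^\pm$ are known. On
terminal states, $h_a(i)-h_a(j)$ equals $\chi^+-\chi^-$. By~\eqref{eq:harmonic},
its expectation is preserved by each move. Hence $h_a(i)-h_a(j)$ is the $(i,j)$
entry of $N^+-N^-$.

Put $\chi=\chi^++\chi^-$. If a vector $\Phi$ satisfies
$\Tcal\Phi+\chi\preceq\Phi$, then
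\[
\Phi-N^+-N^-=\sum_{l<n}\Tcal^l(\Phi-\Tcal\Phi-\chi)
\]
is known. The choice $\Phi=1$ gives the first bound. For the second, take
\[
\Phi(i,j)=(n\Lambda)^{n-\min(i,j)}P_aQ_{ij}.
\]
At terminal states the required inequality holds because $1\preceq P_aQ_{ak}$
for $k>a$. At a nonterminal state with, say, $i<j$, it follows from
\[
\sum_{k>i}\pi_{ik}Q_{kj}\preceq\Lambda\sum_{k>i}\pi_{ik}(Q_{ik}+Q_{ij})
=\Lambda\Bigl(\frac{n-i}{P_i}+Q_{ij}\Bigr)\preceq n\Lambda\,Q_{ij}.
\]
Here we used Lemma~\ref{lem:triangle} and $1/P_i\preceq Q_{ij}$. Finally,
$Q_{ij}\preceq1/y_e$.
\end{proof}

For $a<n$, define a flow and its resistance in the \emph{original} weights:
\[
f_a=\sum_{j>a}\pi_{aj}f^{(T)}_{aj},\qquad R_a=\sum_e\bar f_a(e)/x_e .
\]
Let $p$ be the least integer with $2^p\ge(n\Lambda)^nn^{T+1}$. The right-hand side
does not depend on~$p$, and $p=O(n^3\log n)$.

\begin{lemma}
\label{lem:root}
In $O(1)$ further steps, we can certify $x_eR_aN_a(e)\preceq2n^3$ for all $a$
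and~$e$.
\end{lemma}

\begin{proof}
By~\eqref{eq:flow}, we have $\bar f_a(e')\preceq\nu$ for every edge~$e'$, and
\[
\sum_{e'}\bar f_a(e')/y_{e'}=n^T(n-a)/P_a .
\]
Hence $\bar f_a(e')P_a\preceq n^{T+1}y_{e'}$. Put
$\omega=N_a(e)\bar f_a(e')/\nu$. By Lemma~\ref{lem:coupling}, $\omega\preceq1$
and
\[
\omega^p\preceq\omega\preceq(n\Lambda)^nn^{T+1}\,y_{e'}/y_e
\preceq(2x_{e'}/x_e)^p .
\]
Lemma~\ref{lem:rules}(b) gives $\omega\preceq2x_{e'}/x_e$, that is,
$x_eN_a(e)\bar f_a(e')/x_{e'}\preceq2\nu$. Add over the $\binom n2$ edges~$e'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undir}]
Give an edge $e$ the weight $x_e$, and a vertex $a<n$ the weight~$R_a$. For
$e=\{i,j\}$ with $i<j$, set
\[
D_{ea}=\sqrt{x_eR_a}\,\bigl(h_a(i)-h_a(j)\bigr),\qquad
C_{ae}=\frac{f_a(i,j)-f_a(j,i)}{\sqrt{x_eR_a}} .
\]
By Lemmas~\ref{lem:coupling} and~\ref{lem:root}, $x_eR_aN_a(e)^2\preceq2n^3$. By
the definition of~$R_a$, $\bar f_a(e)^2/(x_eR_a)\preceq\bar f_a(e)\preceq2n$. So
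both matrices are $2n^2$-bounded.

The flow $f_a$ carries $\pi_{aj}$ units from $a$ to each $j>a$. Therefore
\eqref{eq:harmonic} gives
\[
(CD)_{ab}=\sqrt{R_b/R_a}\,\Bigl(h_b(a)-\sum_{j>a}\pi_{aj}h_b(j)\Bigr)
=\delta_{ab}.
\]
By Proposition~\ref{prop:gram}, $\det(D^TD)$ is known.

Let $L$ be the reduced Laplacian, $R=\operatorname{diag}(R_a)$, and
$H=(h_a(i))_{i,a<n}$. Since $h_a(n)=0$, we have $D^TD=R^{1/2}H^TLHR^{1/2}$. The
matrix $H$ is unitriangular, so
\[
f_G=\det L=\det(D^TD)\,/\,(R_1\cdots R_{n-1}).
\]
The whole computation takes $O(\log n)$ steps.
\end{proof}

\section{Directed spanning trees}
\label{sec:dir}

In this section we prove Theorem~\ref{th:dir}. Only depth matters now, so we
allow sums of $n^{O(\log n)}$ terms, at a cost of $O(\log^2n)$ in depth.

Removing a random set of vertices is a familiar technique in parallel path
problems~\cite{UY} and in Laplacian solvers~\cite{KLPSS}. A circuit, however,
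cannot tell which sets are good for its input, and it must be exact on all of
them. We deal with this by a damping parameter and by interpolation.

We may assume that $n$ is large. Fix
\[
\eps=\frac1{12n^2},\qquad \eta=2^{-n},\qquad q=5n,\qquad
r=\lceil\log_2(288n^4)\rceil .
\]
We work with complete digraphs having a root $0$ and a linearly ordered set $V$ of
$m\le n$ other vertices. All the edge weights $x_{ij}$ are known and nonzero. We
write $\varphi(x)$ for the generating function, which is $1$ when $m=0$. Assume
for now that $m\ge1$.

\begin{lemma}
\label{lem:family}
There is a multiset $\Fcal$ of $n^{O(\log n)}$ subsets $F\subset V$, each with
$|F|\ge m/2$, such that any $r$ distinct vertices lie together in at most
$2^{1-r}|\Fcal|$ of them.
\end{lemma}

\begin{proof}
Embed $V$ in a field of characteristic~$2$ with at most $2n$ elements. Let $\chi$
be a nonzero linear form from this field to~$\mathbb F_2$. For a random polynomial
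$g$ of degree less than~$r$, the set $\{v\in V:\chi(g(v))=0\}$ contains any $r$
given vertices with probability~$2^{-r}$. The set and its complement have the same
distribution. So it has at least $m/2$ elements for at least half of all~$g$.
Keep these sets.
\end{proof}

\subsection*{Excursions}

Consider the random walk with transition probabilities
$P_{ij}=x_{ij}/\sum_kx_{ik}$, stopped at the root. For $F\in\Fcal$ and $a\in F$,
put $F_a=\{v\in F:v\le a\}$. Start the walk at~$a$, and stop it as soon as it
leaves~$F_a$ or has visited $r$ distinct vertices. Let $\pi_{aj}$ be the
probability that it stops at $j\notin F_a$, and $\sigma_{aj}$ the probability that
it stops at $j\in F_a$. Note that $\sigma_{aa}=0$.

Let $G_F(t)$ be the digraph in which $a\in F$ has outgoing weights
$\pi_{aj}+t\sigma_{aj}$, and $i\in V\setminus F$ has outgoing weights~$P_{ij}$.
Its generating function $\Phi_F(t)$ is a polynomial in $t$ of degree at most~$m$.
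Put
\[
b_a=\sum_j\sigma_{aj},\qquad \bar b_a=\sum_j\pi_{aj}=1-b_a,\qquad
\beta_F=2^{-r}+\sum_{a\in F}b_a/\bar b_a .
\]
We think of $F$ as a good choice when $\beta_F$ is small.

\begin{lemma}
\label{lem:excursions}
In depth $O(\log^2n)$, we can compute all these quantities, compute functions
$c_F$ with $\varphi(x)=c_F\Phi_F(1)$, and certify
\begin{equation}
\label{eq:average}
\frac1{|\Fcal|}\sum_{F\in\Fcal}\frac{\beta_F}{1+\beta_F}\preceq3n\,2^{-r}.
\end{equation}
\end{lemma}

\begin{proof}
For $S\subset V$ with $|S|<r$, let $\Gamma_S=(I-P_{SS})^{-1}$. Gaussian
elimination computes $\Gamma_S$ without subtraction if each pivot is obtained as
the sum of the current outgoing weights~\cite{GTH,FGK}. This takes depth
$O(r\log n)$.

For $l\le r$, let $\omega(v_1,\dots,v_l)$ be the probability that the walk from
$v_1$ has these as its first $l$ distinct vertices, in this order. Then
$\omega(v_1)=1$ and, with $S=\{v_1,\dots,v_l\}$,
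\[
\omega(v_1,\dots,v_{l+1})=\omega(v_1,\dots,v_l)
\sum_{u\in S}\Gamma_S(v_l,u)P_{u,v_{l+1}} .
\]
Each $\pi_{aj}$ and each $\sigma_{aj}$ is a sum of $n^{O(r)}$ such terms. Moreover
$\bar b_a\ne0$, since $a$ has an edge to the root.

Let $M_{ai}$ be the expected number of visits to $i$ before the excursion from $a$
stops. It vanishes unless $i\in F_a$. The diagonal entry $M_{aa}$ is known: it is
the sum of $\omega(v_1,\dots,v_l)\Gamma_S(v_l,a)$ over all sequences of $l<r$
distinct elements of $F_a$ with $v_1=a$. Counting arrivals at $j$ and departures
from~$j$ gives
\[
\sum_iM_{ai}(\delta_{ij}-P_{ij})=\delta_{aj}-\pi_{aj}-\sigma_{aj}.
\]
So a triangular row transformation turns $I-P_{VV}$ into the reduced Laplacian
of~$G_F(1)$. We can therefore take
$c_F=\prod_{i\in V}(\sum_kx_{ik})/\prod_{a\in F}M_{aa}$.

Finally,
\[
\frac{\beta_F}{1+\beta_F}\preceq2^{-r}+\sum_{a\in F}
\frac{b_a/\bar b_a}{1+b_a/\bar b_a}=2^{-r}+\sum_{a\in F}b_a .
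\]
Here $b_a$ is the sum of $\omega(a,v_2,\dots,v_r)$ over sequences in~$F_a$. The
sum over all sequences in $V$ is $\preceq1$, since its complement is the
probability of reaching the root earlier, which is known. By
Lemma~\ref{lem:family}, the average of $\sum_{a\in F}b_a$ over $F\in\Fcal$ is
$\preceq m2^{1-r}$. This proves~\eqref{eq:average}.
\end{proof}

\subsection*{Removing half of the vertices}

For $F\in\Fcal$ and $u=0,\dots,m$, put
\[
t_{F,u}=\frac{1+u\eta}{1+(\beta_F/\eps)^q}.
\]
When $F$ is good, all these numbers are very close to~$1$. When $F$ is bad, they
are small enough to make its removal easy.

\begin{lemma}
\label{lem:remove}
In further depth $O(\log^2n)$, we can compute a function $\kappa_{F,u}$ and
nonzero weights $x^{F,u}$ on the complete digraph with nonroot vertices
$V\setminus F$, such that
\[
c_F\Phi_F(t_{F,u})=\kappa_{F,u}\,\varphi(x^{F,u}).
\]
The circuit depends on $u$ only through two constant inputs, $\tau=1+u\eta$ and
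$3-\tau$.
\end{lemma}

\begin{proof}
Write $t=t_{F,u}$ and $\beta=\beta_F$. By Lemma~\ref{lem:rules}(c), the function
$g=\eps-\beta/(1+(\beta/\eps)^q)$ is known. Hence so is
\[
3\eps-t\beta=\tau g+\eps(3-\tau).
\]
The rest of the computation depends on $u$ only through $t$ and this function.

Let $L$ be the reduced Laplacian of $G_F(t)$, and let $d_a=\bar b_a+tb_a$. For
$a,j\in F$, put $U_{aj}=\pi_{aj}/d_a$ and $Y_{aj}=t\sigma_{aj}/d_a$. The matrix
$U$ is strictly upper triangular, with row sums $\preceq1$. So the entries of
$(I-U)^{-1}=\sum_{l<m}U^l$ are known and are $\preceq m$. Since
$Y_{aj}\preceq tb_a/\bar b_a$, the entries of $Z=(I-U)^{-1}Y$ are
\[
\preceq m\,t\beta\preceq3n\eps=\frac1{4n}.
\]
We have $L_{FF}=\operatorname{diag}(d_a)(I-U)(I-Z)$. By Corollary~\ref{cor:near},
$\det L_{FF}$ and the entries of $L_{FF}^{-1}$ are known.

The Schur complement of $L_{FF}$ in $L$ is the reduced Laplacian for the weights
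\[
x^{F,u}_{ij}=P_{ij}+\sum_{a,a'\in F}P_{ia}\,(L_{FF}^{-1})_{aa'}\,\pi_{a'j}
\qquad(i,j\notin F,\ i\ne0,\ i\ne j).
\]
Take $\kappa_{F,u}=c_F\det L_{FF}$.
\end{proof}

We recover $\Phi_F(1)$ by Lagrange interpolation in~$u$. The value $t=1$
corresponds to $u=s_F$, where
\[
s_F=(\beta_F/\eps)^q/\eta=2^{-4n}z_F^q,\qquad z_F=2\beta_F/\eps .
\]
Separate the positive and negative nonconstant terms of the Lagrange polynomials:
\[
\prod_{0\le v\le m,\ v\ne u}\frac{s-v}{u-v}
=\delta_{u0}+\lambda_u^+(s)-\lambda_u^-(s).
\]
The coefficients of $\lambda=\sum_u(\lambda_u^++\lambda_u^-)$ add up to at most
$\sum_u(m+1)\binom mu\le4^n$. Consequently
\begin{equation}
\label{eq:theta}
2\lambda(s_F)\preceq2^{-n}\theta_F,\qquad\text{where}\quad
\theta_F=\sum_{k=1}^mz_F^{qk}.
\end{equation}
For every $F\in\Fcal$, we have the exact identity
\begin{equation}
\label{eq:interp}
\varphi(x)=\sum_{u=0}^m\bigl(\delta_{u0}+\lambda_u^+(s_F)-\lambda_u^-(s_F)\bigr)
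\,\kappa_{F,u}\,\varphi(x^{F,u}).
\end{equation}

To compare the terms of this sum, we need one more observation.

\begin{lemma}
\label{lem:lipschitz}
Let a subtraction-free circuit of depth $d$ be evaluated on two tuples of known
inputs, and let $\gamma\ge1$ be rational. Suppose that corresponding inputs
satisfy $a\preceq\gamma a'$ and $a'\preceq\gamma a$. Then the same inequalities,
with $\gamma^{2^d}$ in place of~$\gamma$, can be certified for the outputs in
additional depth $O(d)$.
\end{lemma}

\begin{proof}
Each gate at most squares the factor. Its two certificates are obtained from
those of its arguments by a bounded number of operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dir}]
We first compute known functions $A(x)$ and $B(x)$ with $\varphi(x)=A(x)-B(x)$.
Afterwards we certify that $B(x)\preceq A(x)$.

For $m=0$, take $A=1$ and $B=0$. For $m\ge1$ and $F\in\Fcal$, compute recursively
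\[
\alpha_u=\kappa_{F,u}A(x^{F,u}),\qquad \alpha'_u=\kappa_{F,u}B(x^{F,u}).
\]
With $\lambda_u^\pm$ evaluated at $s_F$, put
\[
A_F=\alpha_0+\sum_u(\lambda_u^+\alpha_u+\lambda_u^-\alpha'_u),\qquad
B_F=\alpha'_0+\sum_u(\lambda_u^+\alpha'_u+\lambda_u^-\alpha_u).
\]
By~\eqref{eq:interp}, $\varphi(x)=A_F-B_F$. Also $B_F\ne0$, because
$\lambda_0^-\ne0$. Average these representations with weights proportional
to~$1/B_F$:
\begin{equation}
\label{eq:AB}
A(x)=\frac{\sum_FA_F/B_F}{\sum_F1/B_F},\qquad
B(x)=\frac{|\Fcal|}{\sum_F1/B_F}.
\end{equation}
Each level of the recursion at least halves $m$ and costs depth $O(\log^2n)$. So
the resulting circuit has depth $d=O(\log^3n)$.

By Lemma~\ref{lem:remove}, $\alpha_u$ and $\alpha_0$ are outputs of the same
circuit, of depth at most~$d$. Its inputs in the two cases agree, except for two
constants that differ by a factor of at most $\gamma=1+n\eta$. For large~$n$, we
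have $\gamma^{2^d}\le2$. So Lemma~\ref{lem:lipschitz} certifies
\begin{equation}
\label{eq:compare}
\alpha_u\preceq2\alpha_0 .
\end{equation}
These certificates use only the circuit for $A$ and~$B$. They can therefore be
computed at all nodes of the recursion simultaneously, in additional
depth~$O(d)$.

We now certify, by induction on $m$, that
\begin{equation}
\label{eq:final}
B(x)\preceq2m\,2^{-n}A(x).
\end{equation}
The case $m=0$ is clear. Let $m\ge1$, and put $\rho=m2^{-n}$, so that
$2^{-n}\le\rho\le1$. Since $|V\setminus F|\le m/2$, the induction hypothesis gives
$\alpha'_u\preceq\rho\alpha_u$. By \eqref{eq:compare} and~\eqref{eq:theta},
\begin{equation}
\label{eq:BF}
B_F\preceq\bigl(\rho+2\lambda(s_F)\bigr)\alpha_0\preceq\rho(1+\theta_F)A_F .
\end{equation}
Lemma~\ref{lem:rules}(c) implies $z^k/(1+z^k)\preceq2z/(1+z)$ for known~$z$ and
$1\le k\le\poly(n)$. Hence
\[
\frac{\theta_F}{1+\theta_F}\preceq\sum_{k=1}^m\frac{z_F^{qk}}{1+z_F^{qk}}
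\preceq\frac{2n\,z_F}{1+z_F}\preceq\frac{4n}\eps\cdot\frac{\beta_F}{1+\beta_F}.
\]
By~\eqref{eq:average}, the average of the left-hand side over $F\in\Fcal$ is
$\preceq144n^42^{-r}\le\frac12$. So the average of $1/(1+\theta_F)$ is
$\succeq\frac12$. Now \eqref{eq:BF} gives
\[
\sum_FA_F/B_F\succeq|\Fcal|/(2\rho),
\]
which by \eqref{eq:AB} yields~\eqref{eq:final}. Each level of this induction adds
depth $O(\log^2n)$.

Since $2n2^{-n}\le1$, it follows that $\varphi(x)=A(x)-B(x)$ is known. The total
depth is $O(\log^3n)$. Lemma~\ref{lem:zero} extends the result to arbitrary
digraphs.
\end{proof}

\section{Subtraction-free depth from below}
\label{sec:lower}

The proof of Proposition~\ref{prop:lower} counts linear pieces, as in~\cite{HY}.
It relies on the following result.

\begin{theorem}[{P.~Carstensen~\cite{Carstensen}; see also~\cite{GR}}]
There are acyclic digraphs on $n$ vertices, with a source, a sink, and edge
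lengths that are affine functions of a real parameter, in which the distance from
the source to the sink has $n^{\Omega(\log n)}$ linear pieces.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Substitute $x_e=\tau^{w_e}$, with each $w_e$ an affine function of the parameter.
Replace every gate by its order of vanishing as $\tau\to0^+$. The operations
$+,\times,/$ become $\min,+,-$, and the output becomes the minimum weight of a
directed spanning tree. If the two arguments of a gate have at most $k$ linear
pieces each, then its result has at most~$4k$. So the output of a circuit of
depth~$d$ has at most $4^d$ pieces.

Take Carstensen's digraph, numbered so that edges go upwards, with source~$1$ and
sink~$n$. Let $n$ be the root. Restrict the parameter to a bounded interval
containing all the breakpoints. Add $c(j-i)$ to the length of each edge $i\to j$,
with a constant $c$ large enough to make all lengths positive. This changes the
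length of every path from $1$ to $n$ by the same amount. Give weight~$0$ to the
edges $j\to1$ for $1<j<n$, and a sufficiently large constant weight to all
remaining edges of the complete digraph.

Every directed spanning tree contains a simple path from $1$ to~$n$, and this path
uses no edge into~$1$. Conversely, any such path extends to a tree using edges of
weight~$0$. So the minimum weight of a tree equals the distance from $1$ to~$n$.
Hence $4^d\ge n^{\Omega(\log n)}$.
\end{proof}

\end{document}
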